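# Convex realizations of tableau complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson, Miller and Yong proved that poset tableau complexes are vertex-decomposable balls or spheres. We prove that they are dual to simple convex polyhedra. In particular, the balls are regular triangulations and their boundaries are polytopal. The same holds for every Cohen–Macaulay tableau complex whose tableaux form a sublattice of a product of chains, and we give an exact test for this case. We also determine which tableau complexes defined by constraints on pairs of boxes are balls or spheres, and exhibit such a ball with no convex realization. Finally, our construction realizes the subword complexes of all fully commutative elements of all Coxeter groups.

## 1. Introduction

For a finite set $E$ and a nonempty family $\mathcal B$ of $n$-element subsets of $E$, put
$$\Delta(\mathcal B,E)=\{\sigma\subseteq E:\ \sigma\cap B=\varnothing\text{ for some }B\in\mathcal B\}.$$
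The facets of this simplicial complex are the complements of the members of $\mathcal B$.

Let $X$ be a set of $n\ge1$ *boxes* and let $Y$ be a finite set. A *tableau* is a function $f:X\to Y$, identified with its graph. Its entry in box $x$ is $f_x=(x,f(x))$. For $e=(x,y)$, let $f[e]$ be the tableau obtained by replacing $f_x$ with $e$. If $T$ is a nonempty set of tableaux and $\bigcup T\subseteq E\subseteq X\times Y$, then $\Delta(T,E)$ is a *tableau complex*. We write $E_x$ for the set of elements of $E$ over $x$.

Now let $X$ and $Y$ be posets, let each $Y_x\subseteq Y$ be a chain, and let $\Psi$ be a set of pairs $x<x'$. Let $T$ consist of the order-preserving maps with $f(x)\in Y_x$ that are strict on the pairs in $\Psi$. We then call $\Delta(T,E)$ a *poset tableau complex*. Semistandard Young tableaux, possibly skew or flagged, are the main example. The main theorem of Knutson, Miller and Yong is the following.

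> **Theorem** [KMY, Theorem 2.8]. Every poset tableau complex is vertex-decomposable and homeomorphic to a ball or sphere.

We strengthen the topological conclusion to a geometric one.

**Definition.** The complex $\Delta(\mathcal B,E)$ is *polyhedral* if there are a real $n\times E$ matrix $A$ of rank $n$ and a vector $b$ such that the supports of the vertices of
$$P=\{z\in\mathbb R^E: z\ge0,\ Az=b\}$$
are exactly the members of $\mathcal B$.

A polyhedral complex is either the boundary of a simplicial polytope or a regular triangulation of one (Lemma 1).

### Previous results

The topological conclusion of [KMY] has been extended several times.

- Murai [Mu] treated down-sets in products of chains. The boundaries of these balls are the *Murai spheres*, which include the Bier spheres.
- D'Alì, Fløystad and Nematbakhsh [DFN] treated down-sets of order-preserving maps.
- Fløystad, Gabrielsen and Mafi [FGM] proved the most general result: every Cohen–Macaulay tableau complex is a constructible ball or sphere.
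- Chepoi and Maat [CM] study the closely related ample subsets of Cartesian products, and obtain examples of them from polyhedra.

Convex realizability does not follow from these results. Almost all Bier spheres are nonpolytopal (see [BPSZ], and [FL] for an explicit example), so shellable tableau complexes need not be polyhedral. Polytopality is known for Bier spheres of threshold complexes [JTZ], for Bier spheres with at most 12 vertices [HY], and for Murai spheres that are themselves flag [LZ] or neighborly [LV].

For the related subword complexes, Knutson and Miller [KM, Question 6.4] asked whether the spherical ones are polytopal. The known cases include cluster complexes and rank two (see [CLS]), root-independent complexes [PS], and double root free complexes [BGS, Li]. Escobar and Mészáros [EM] realized certain subword balls by triangulating root polytopes.

### New results

**Theorem A.** *Every poset tableau complex is polyhedral. More generally, let $T$ be any nonempty sublattice of a product $\prod_{x\in X}Y_x$ of finite chains, and let $\Delta=\Delta(T,E)$. The following are equivalent.*

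1. *$\Delta$ is polyhedral.*
2. *$\Delta$ is vertex-decomposable.*
3. *$\Delta$ is a ball or sphere.*
4. *$\Delta$ is Cohen–Macaulay over some field.*
5. *One can pass from the least to the greatest element of $T$, staying in $T$, by changing one box at a time and each box at most once.*

Call $T$ *pairwise* if it has the following form. There are sets $V_x\subseteq E_x$ and a collection of pairs $\{e,e'\}$ over different boxes, called *conflicts*, and $T$ consists of the conflict-free members of $\prod_xV_x$. A *deadlock* consists of $f,g\in T$ and distinct boxes $x_1,\dots,x_k$, with $k\ge2$, such that $f_{x_i}$ conflicts with $g_{x_{i+1}}$ for every $i$ modulo $k$.

**Theorem B.**

(a) *If $T$ is pairwise, then $\Delta(T,E)$ is a ball or sphere if and only if there is no deadlock.*

(b) *If $T$ is pairwise, has no deadlock, and uses at most two values in each box, then $\Delta(T,E)$ is polyhedral.*

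(c) *There is a pairwise $T$, with five boxes and six values, whose tableau complex is a ball that is not isomorphic to any regular triangulation.*

An element of a Coxeter group is *fully commutative* if any two of its reduced words are related by commutations [St].

**Theorem C.** *Let $Q$ be a word in the generators of any Coxeter group.*

(a) *If $\pi$ is fully commutative and $Q$ contains a reduced word for $\pi$, then the subword complex $\operatorname{SC}(Q,\pi)$ is polyhedral.*

(b) *If the Demazure product $w$ of $Q$ covers a fully commutative element in Bruhat order, then the sphere $\operatorname{SC}(Q,w)$ is polytopal.*

**Corollary D.** *The Bier sphere of every flag complex other than the full simplex is polytopal. More generally, so is the Murai sphere of every proper multicomplex whose minimal non-elements each involve at most two variables.*

The spheres in Corollary D need not be flag. The equivalence (3)⇔(4) in Theorem A is a case of [FGM]. To my knowledge, the realization statements, the two criteria and the example are new. Theorem C(b) answers the Knutson–Miller question for these elements $w$ and all words $Q$; we do not settle that question in general.

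All the realizations come from one construction, Theorem 2. It uses bases with positive inverses, as in Leontief substitution systems [PB]. It also uses widely separated scales, in the spirit of sewing [Sh] and of unions of oriented matroids [LW].

## 2. Polyhedral complexes

Let $\Delta=\Delta(\mathcal B,E)$ and $d=|E|-n$. If $d=0$, then $\Delta=\{\varnothing\}$ is the $(-1)$-sphere and is polyhedral, so assume $d\ge1$. Let $\partial\Delta$ be the complex generated by the ridges that lie in exactly one facet. Put $\widehat\Delta=\Delta\cup(v*\partial\Delta)$, where $v$ is a new vertex. The following lemma is standard.

**Lemma 1.** *Suppose that $P$ shows $\Delta$ to be polyhedral. Then $P$ is simple of dimension $d$. The map*
$$\sigma\mapsto P_\sigma=\{z\in P:z_e=0\text{ for all }e\in\sigma\}$$
*is an inclusion-reversing bijection from $\Delta$ to the nonempty faces of $P$, and $P_\sigma$ is bounded exactly when $\sigma\notin\partial\Delta$. Moreover:*

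- *If $P$ is bounded, then $\Delta$ is the boundary complex of a simplicial polytope.*
- *If $P$ is unbounded, then $\widehat\Delta$ is the boundary complex of a simplicial polytope, and $\Delta$ is a regular triangulation of a simplicial polytope with boundary complex $\partial\Delta$.*

*Conversely, if $\Delta$ is isomorphic to a regular triangulation of a polytope, then it is polyhedral.*

**Proof.** If $B$ is the support of a vertex, the square submatrix $A_B$ is invertible. So the $z_e$ with $e\notin B$ are affine coordinates on $\{Az=b\}$, and near this vertex $P$ is the nonnegative orthant in these coordinates. Every nonempty face contains a vertex, so we obtain simplicity and the bijection.

An edge is unbounded exactly when it has just one vertex, that is, when its ridge lies in one facet. A face is unbounded exactly when it contains an unbounded edge. This proves the claim about bounded faces.

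If $P$ is bounded, take its polar. Otherwise, intersect $P$ with $\{\sum_e z_e\le R\}$, where $R$ exceeds the coordinate sum of every vertex. The result is a simple polytope with one new vertex on each unbounded edge of $P$. Its polar $K$ therefore has boundary complex $\widehat\Delta$.

Send a hyperplane touching $K$ only at $v$ to infinity, with $v$ going vertically upward. The facets containing $v$ become vertical and the others become lower facets. Vertical projection exhibits $\Delta$ as a regular triangulation of a polytope whose boundary complex is the link of $v$, namely $\partial\Delta$.

Conversely, let a regular triangulation have vertices $p_e\in\mathbb R^{d-1}$ and heights $\omega_e$. The affine functions $\ell$ with $\ell(p_e)\le\omega_e$ for all $e$ form a $d$-dimensional polyhedron whose vertices correspond to the maximal simplices. Embed it in $\mathbb R^E$ by $z_e=\omega_e-\ell(p_e)$, with $z_e=1$ when $e$ is not a vertex of $\Delta$. ∎

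## 3. The realization theorem

Fix a finite set $E$. For $m=1,\dots,n$, fix a linear order $\prec_m$ on $E$ and a subset $V_m\subseteq E$. The sets $V_m$ may overlap.

A sequence $f=(f_1,\dots,f_k)$ with $0\le k\le n$ is *admissible* if
$$f_m\in V_m\quad(1\le m\le k)\qquad\text{and}\qquad f_i\prec_m f_m\quad(1\le i<m\le k).$$
Its entries are distinct, and we also write $f$ for the set of entries. An element $e\notin f$ *enters* $f$ if replacing some single entry of $f$ by $e$ gives an admissible sequence.

**Theorem 2.** *Suppose that every admissible sequence $(f_1,\dots,f_m)$ with $m\ge2$ satisfies:*

- **(H1)** *$f_m$ does not enter $(f_1,\dots,f_{m-1})$;*
- **(H2)** *the $\prec_m$-largest of $f_1,\dots,f_{m-1}$ does not belong to $V_m$.*

*Let $\mathcal B$ be the family of entry sets of admissible sequences of length $n$, and suppose $\mathcal B\neq\varnothing$. Then $\Delta(\mathcal B,E)$ is polyhedral. One can take any positive vector $b$ and*
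$$A_{m,e}=\begin{cases}+\,t_m^{\,r_m(e)}&e\in V_m,\\[2pt]-\,t_m^{\,r_m(e)}&e\notin V_m.\end{cases}$$
*Here $r_m(e)\in\{1,\dots,|E|\}$ is the position of $e$ in the order $\prec_m$, and each integer $t_m$ is sufficiently large given $t_1,\dots,t_{m-1}$.*

**Proof.** Call a vector *positive on $F$* if its coordinates in $F$ are positive and all its other coordinates are zero.

*Step 1: the matrix.* We show by induction on $n$ that the $t_m$ can be chosen so that every admissible $f$ of length $n$ has two properties:

- (i) $A_f$ is invertible, and every entry of $A_f^{-1}$ is positive.
- (ii) If $e\notin f$ does not enter $f$, then $\ker A$ contains a vector positive on $f\cup\{e\}$.

For $n=0$, (i) is vacuous and unit vectors give (ii). Let $n\ge1$, and let the matrix $A'$ of the first $n-1$ rows be chosen. Write $a$ for the last row and $t=t_n$.

Let $v\ne0$ be a vector independent of $t$, and let $e^*$ be the $\prec_n$-largest element of its support. Then $a\cdot v$ is a polynomial in $t$ with leading term
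$$\pm\, v_{e^*}\,t^{\,r_n(e^*)},\tag{1}$$
where the sign is $+$ exactly when $e^*\in V_n$. We will impose only finitely many conditions on $t$, and each holds for all large $t$.

Let $f=(g,y)$ be admissible, where $g$ has length $n-1$. The element $y$ does not enter $g$, by (H1) if $n\ge2$ and trivially if $n=1$. By induction there is $\kappa\in\ker A'$ positive on $f$. Since $y\in V_n$ is the $\prec_n$-largest element of $f$, (1) shows that $a\cdot\kappa$ has degree $r_n(y)$ and is positive for large $t$. Define
$$\Pi(v)=v+c(v)\,\kappa,\qquad c(v)=-\frac{a\cdot v}{a\cdot\kappa}.$$
Then $A'\Pi(v)=A'v$ and $a\cdot\Pi(v)=0$. For $v$ independent of $t$, formula (1) gives:

> $(*)$ If $v$ is positive on a nonempty set $F$ whose $\prec_n$-largest element is not in $V_n$, then for large $t$ we have $c(v)>0$, so $\Pi(v)$ is positive on $F\cup f$.

*Proof of (i).* The vector $\kappa/(a\cdot\kappa)$ is positive on $f$, and $A$ sends it to the $n$th unit vector. For $i<n$, induction gives a vector $p_i$, positive on $g$, that $A'$ sends to the $i$th unit vector. By (H2) and $(*)$, the vector $\Pi(p_i)$ is positive on $f$, and $A$ sends it to the $i$th unit vector. These $n$ vectors are the columns of $A_f^{-1}$.

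*Proof of (ii).* Suppose $e\notin f$ does not enter $f$. In particular, $(g,e)$ is not admissible. Since $A'_g$ is invertible, there is a unique $v\in\ker A'$ with $v_e=1$ and support contained in $g\cup\{e\}$. We show that $\Pi(v)\in\ker A$ is positive on $f\cup\{e\}$.

*Case 1: $e$ does not enter $g$.* By induction, $v$ is positive on $g\cup\{e\}$. Consider the $\prec_n$-largest element of this set. If it lies in $g$, it is not in $V_n$, by (H2). If it is $e$, it is not in $V_n$, because $(g,e)$ is not admissible. Now apply $(*)$.

*Case 2: $e$ enters $g$, giving an admissible sequence $g'$.* The sequence $(g',y)$ is not admissible, since $e$ does not enter $f$. All entries of $g'$ other than $e$ are $\prec_n y$, so $y\prec_n e$. Thus $e$ is the $\prec_n$-largest element of $g\cup\{e\}$, and $e\notin V_n$ because $(g,e)$ is not admissible. By (1), $a\cdot v$ has leading term $-t^{r_n(e)}$, and $r_n(e)>r_n(y)$. Hence $c(v)\to+\infty$ as $t\to\infty$. For large $t$, all coordinates of $\Pi(v)$ in $f$ are therefore positive, while its $e$-coordinate is $1$.

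*Step 2: the polyhedron.* Let $b>0$. By (i), each admissible $f$ of length $n$ is the support of a vertex $z^f$ of $P$. The edges of $P$ at $z^f$ are the faces
$$\{z\in P:\operatorname{supp}z\subseteq f\cup\{e\}\},\qquad e\notin f.$$
If $e$ enters $f$, giving $f'$, this edge is the segment from $z^f$ to $z^{f'}$. Otherwise it is a ray, by (ii).

So the vertices $z^f$ form a nonempty set closed under adjacency. The graph of vertices and bounded edges of a pointed polyhedron is connected. Hence $P$ has no other vertices. ∎

## 4. Proofs of Theorem A and Corollary D

Call a nonempty set $T$ of tableaux *nested* if the boxes can be numbered $1,\dots,n$ so that
$$T=\Big\{f\in\prod_mV_m:\ f_m\in U_m(f_i)\text{ for all }i<m\Big\}.$$
Here each $V_m\subseteq E_m$ carries a linear order, and $U_m(e)$ is an up-set of $V_m$ for each $e\in V_i$ with $i<m$. The dependence of $U_m(e)$ on $e$ is arbitrary. This condition is a strong form of the broken-triangle property from constraint satisfaction [CJS].

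**Proposition 3.** *If $T$ is nested, then $\Delta(T,E)$ is polyhedral and vertex-decomposable.*

**Proof.** Extend the order on $V_m$ to a linear order $\prec_m$ on $E$. Insert each $e\in V_i$ with $i<m$ so that the elements of $V_m$ above it are exactly those of $U_m(e)$, and insert the remaining elements anywhere. The admissible sequences of length $n$ are then the members of $T$. The sets $V_m$ are disjoint, so (H1) and (H2) hold, and Theorem 2 applies.

For vertex-decomposability we use the safe-vertex argument of [KMY], by induction on $|T|$. If $|T|=1$, the complex is a simplex. Otherwise, let $m$ be the last box in which the members of $T$ do not all agree, and let $e$ be the largest entry used there.

For every $f\in T$ we have $f[e]\in T$. The conditions between $m$ and earlier boxes hold because the sets $U_m(f_i)$ are up-sets. Those between $m$ and later boxes hold because some member of $T$ contains $e$, and it agrees with $f$ in all later boxes.

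Consequently the deletion of $e$ is $\Delta(\{f\in T:e\in f\},E)$. The link of $e$ is $\Delta(\{f\in T:e\notin f\},E\setminus\{e\})$. Both families are smaller than $T$, and both are nested, with $V_m$ replaced by $\{e\}$ and $V_m\setminus\{e\}$ respectively. ∎

Say that $T$ has the *exchange property* if, for all distinct $f,g\in T$, there is a box $x$ with $f_x\ne g_x$ and $f[g_x]\in T$. Iterating gives a *direct path* from $f$ to $g$: a path in $T$ that changes one box at a time and each box at most once.

**Lemma 4.** *If $\Delta(T,E)$ is Cohen–Macaulay over some field, then $T$ has the exchange property.*

**Proof.** The facets of the link of $E\setminus(f\cup g)$ correspond to the tableaux $h\in T$ with $h\subseteq f\cup g$. This link is Cohen–Macaulay, so any two of its facets are connected through ridges [Bj, §11]. It has at least two facets. Hence some such $h$ differs from $f$ in exactly one box. ∎

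**Proof of Theorem A.** Lemma 1 gives (1)⇒(3). The implications (2)⇒(4) and (3)⇒(4) are standard [Bj, §11]. Lemma 4 gives (4)⇒(5). By Proposition 3, the equivalence follows once we show that (5) makes $T$ nested.

Number the boxes so that the path in (5) changes them in decreasing order. Then, for each $i$, the set $T$ contains the tableau $c^i$ that agrees with $\min T$ in boxes $m<i$ and with $\max T$ in boxes $m\ge i$.

Let $V_i$ be the chain of entries used by $T$ in box $i$. For $e\in V_i$, let $h^e\in T$ be the meet of all $f\in T$ with $f_i\ge e$. Then $h^e_i=e$. Also $h^e\le c^i$, so $h^e_m=\min V_m$ for $m<i$. For $m>i$, put
$$U_m(e)=\{e'\in V_m:e'\ge h^e_m\}.$$

Every $f\in T$ satisfies $f\ge h^{f_i}$, and so $f_m\in U_m(f_i)$ for all $i<m$. Conversely, suppose $f\in\prod V_m$ satisfies these conditions. Then $f\ge h^{f_i}$ for every $i$, with equality in box $i$. Hence $f=\bigvee_i h^{f_i}\in T$. Thus $T$ is nested.

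Finally, let $T$ define a poset tableau complex. We check that it is a sublattice of $\prod Y_x$ satisfying (5). Let $f,g\in T$ and $x<x'$. If, say, $(f\vee g)(x)=f(x)$, then
$$(f\vee g)(x)=f(x)\le f(x')\le(f\vee g)(x'),$$
and the first inequality is strict when $(x,x')\in\Psi$. So $f\vee g\in T$, and dually $f\wedge g\in T$.

Number $X$ by a linear extension and define $c^i$ as above. For $x<x'$, the tableau $c^i$ takes both entries from the same member of $T$, unless it takes the first from $\min T$ and the second from $\max T$. In that case
$$(\min T)(x)\le(\min T)(x')\le(\max T)(x'),$$
again with the first inequality strict on $\Psi$. So every $c^i$ lies in $T$, which is (5). ∎

**Example.** By [KMY, Proposition 2.2], a face $E\setminus F$ of a tableau ball or sphere is interior exactly when every tableau contained in $F$ belongs to $T$. So, for each shape and each bound on the entries, Theorem A and Lemma 1 give a simple polyhedron whose vertices are the semistandard Young tableaux. Its nonempty bounded faces, ordered by inclusion, are Buch's set-valued semistandard tableaux.

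**Proof of Corollary D.** A proper multicomplex is a nonempty proper down-set $M\subset\prod_{i=1}^n\{0,\dots,c_i\}$. Its Murai sphere is $\partial\Delta(M,E)$, where $E=\{(i,p):0\le p\le c_i\}$. Bier spheres are the case in which all $c_i=1$ [Mu].

Let $u_i$ be the $i$th unit vector. By hypothesis, $f\in M$ if and only if $f(i)u_i\in M$ for all $i$ and $f(i)u_i+f(m)u_m\in M$ for all $i<m$. Give $V_m=\{(m,q):qu_m\in M\}$ the reverse of its natural order. Then
$$U_m((i,p))=\{(m,q):pu_i+qu_m\in M\}$$
is an up-set, so $M$ is nested. Apply Proposition 3 and Lemma 1. ∎

## 5. Proof of Theorem B

### Part (a)

We first show that a pairwise $T$ has the exchange property if and only if it has no deadlock.

In a deadlock, $f$ and $g$ differ in every box $x_i$, since $g$ is conflict-free. On a direct path from $f$ to $g$, the first $x_i$ to change would create a conflict with $f_{x_{i-1}}$. So no direct path exists.

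Conversely, suppose exchange fails for $f\neq g$, and let $D$ be the set of boxes where they differ. For every $x\in D$ there is $x'\ne x$ such that $f_{x'}$ conflicts with $g_x$. Necessarily $x'\in D$. A cycle of the map $x\mapsto x'$, read backwards, is a deadlock.

By Lemma 4, a ball or sphere therefore has no deadlock. For the converse, we show that the exchange property makes $\Delta(T,E)$ constructible. (Constructibility is also the route taken in [FGM].) Recall that simplices are constructible, and that a union of two constructible $k$-complexes is constructible if their intersection is a constructible $(k-1)$-complex.

We use induction on $|T|$, the case $|T|=1$ being a simplex. Choose $e\in E_x$ lying in some but not all members of $T$, and put
$$T_1=\{f\in T:e\in f\},\qquad T_2=T\setminus T_1,\qquad T_3=\{h\in T_2:h[e]\in T\}.$$
Because $T$ is pairwise, $T_3$ consists of the members of $T$ that avoid $e$ and all elements conflicting with $e$. So each $T_j$ has the form $\{f\in T:f\subseteq F\}$ for some $F$. Each is therefore pairwise and has the exchange property. We claim that
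$$\Delta(T_1,E)\cap\Delta(T_2,E)=\Delta(T_3,E\setminus\{e\}).\tag{2}$$

If $\sigma$ avoids $e$ and some $h\in T_3$, then it avoids both $h\in T_2$ and $h[e]\in T_1$. Conversely, suppose $\sigma$ avoids $f\in T_2$ and $g\in T_1$. A direct path from $f$ to $g$ stays inside $f\cup g$. The tableau $h$ on this path just before box $x$ changes lies in $T_3$, and $\sigma$ avoids $h\cup\{e\}$. This proves (2), and taking $\sigma=\varnothing$ shows that $T_3\ne\varnothing$.

By induction the three complexes in (2) are constructible, and the one on the right has dimension one less than the others. So $\Delta(T,E)=\Delta(T_1,E)\cup\Delta(T_2,E)$ is constructible.

An $(n+1)$-element subset of $E$ contains at most two tableaux, so each ridge lies in at most two facets. A constructible complex with this property is a PL ball or sphere [Bj, Theorem 11.4]. ∎

### Part (b)

Shrink each $V_x$ to the entries actually used, so that $|V_x|\le2$. Let $N(e)$ be the number of members of $T$ containing $e$. Choose $e_x\in V_x$ maximizing $N$, and number the boxes so that $N(e_1)\le\dots\le N(e_n)$.

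Suppose $e_m$ conflicts with some $e\in V_i$, where $i<m$. Then $V_i=\{e,e'\}$, and every member of $T$ containing $e_m$ contains $e'$. Since $N(e')\le N(e_i)\le N(e_m)$, a member of $T$ contains $e_m$ if and only if it contains $e'$. So no single-box change within $T$ can alter box $i$. Both $e$ and $e'$ are used, so this contradicts the exchange property.

Order each $V_m$ with $e_m$ on top. For $e\in V_i$ with $i<m$, the set of elements of $V_m$ not conflicting with $e$ contains $e_m$, so it is an up-set. Thus $T$ is nested, and Proposition 3 applies. ∎

### Part (c)

Let $X=\mathbb Z/5$. The six values are a symbol $\top$ and the following five subsets of $\mathbb Z/5$:
$$\varnothing,\quad S_1=\{1\},\quad S_{-1}=\{1,-1\},\quad S_2=\{1,2,-2\},\quad S_{-2}=\{-2\}.$$
Note that $j\in S_j$. Let $E=X\times Y$ and $V_x=E_x$. For $x\ne x'$, the conflicts are as follows.

- For subsets $S$ and $S'$, the elements $(x,S)$ and $(x',S')$ conflict when $x'-x\in S$ and $x-x'\in S'$.
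- The element $(x,\top)$ conflicts with $(x',y)$ for every $y\ne\varnothing$.

Let $T$ be the set of conflict-free tableaux, and let $\Delta=\Delta(T,E)$.

**The complex is a ball.** Suppose that $f,g,x_1,\dots,x_k$ form a deadlock. None of the values $f(x_i),g(x_i)$ is $\varnothing$. Since $k\ge2$ and $f,g$ are conflict-free, none is $\top$ either.

Put $j_i=x_{i+1}-x_i\in\{\pm1,\pm2\}$. Then $j_i\in f(x_i)$ and $-j_i\in g(x_{i+1})$ for all $i$. As $f$ and $g$ are conflict-free, it follows that

- $f(x_{i+1})$ contains $j_{i+1}$ but not $-j_i$;
- $g(x_{i+1})$ contains $-j_i$ but not $j_{i+1}$.

Among our five sets, any set containing $-1$ contains $1$, and any set containing $2$ contains both $1$ and $-2$. So $\{-j_i,j_{i+1}\}$ is one of $\{1,-2\}$, $\{-1,2\}$, $\{-1,-2\}$. Equivalently, $(j_i,j_{i+1})$ is one of
$$(1,2),\ (2,1),\ (1,-2),\ (2,-1),\ (-1,-2),\ (-2,-1).$$
A negative step is always followed by a negative step. The cyclic sequence $(j_i)$ therefore has constant sign, and its absolute values alternate between $1$ and $2$. Since $k\le5$, we get $k\in\{2,4\}$, and $\sum j_i$ is $\pm3$ or $\pm6$. But this sum must be $0$ modulo $5$.

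So there is no deadlock, and by (a), $\Delta$ is a ball or sphere. Let $o\in T$ be the tableau with all values $\varnothing$. Then $o[e]\in T$ for every $e\in E$. If $e$ and $e'$ conflict, then $o[e]\cup\{e'\}$ contains just one member of $T$. So $\Delta$ has a boundary ridge, and it is a ball.

**The complex is not polyhedral.** Suppose that $P$ realizes it. Write $s_x=z_{(x,\varnothing)}$. Since $o$ is the support of a vertex, the equations of $P$ can be solved for the five variables $s_x$, with positive constant terms.

For $e\in E_x\setminus o$, the vertex with support $o[e]$ has $z_e>0$ and $s_x=0$. So $z_e$ has a negative coefficient in the expression for $s_x$. After rescaling the coordinates by positive constants, the equations read
$$s_x=1-\sum_{e\in E_x\setminus o}z_e+\sum_{e\in E\setminus(E_x\cup o)}\mu(e,x)\,z_e\qquad(x\in X)\tag{3}$$
for some real numbers $\mu(e,x)$.

Let $e\in E_x$ and $e'\in E_{x'}$ conflict. The edge of $P$ supported on $o[e]\cup\{e'\}$ is a ray, on which $z_{e'}$ takes all nonnegative values. On this ray $s_x=0$, so (3) gives
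$$z_e=1+\mu(e',x)z_{e'},\qquad s_{x'}=1+\mu(e,x')+\big(\mu(e,x')\mu(e',x)-1\big)z_{e'}.$$
Both quantities stay nonnegative. Therefore
$$\mu(e,x')\,\mu(e',x)\ge1,\quad\text{and both factors are positive.}\tag{4}$$
Taking $e'=(x',\top)$ shows that all the coefficients $\mu$ in (3) are positive.

For $j\in\{\pm1,\pm2\}$, put $\nu(x,j)=\mu((x,S_j),\,x+j)$. The elements $(x,S_j)$ and $(x+j,S_{-j})$ conflict, so (4) gives $\nu(x,j)\,\nu(x+j,-j)\ge1$. Multiplying over these ten pairs gives
$$\prod_{x,j}\nu(x,j)\ge1.\tag{5}$$

Now let $f\in T$, and let $x\neq x'$ be boxes whose values are not $\varnothing$. At the vertex with support $f$ we have $s_{x'}=0$. Since all the $\mu$ are positive, (3) gives
$$z_{f_{x'}}>\mu(f_x,x')\,z_{f_x}>0.\tag{6}$$
Consider the tableau
$$\big(f(0),f(1),f(2),f(3),f(4)\big)=(S_1,\,S_2,\,S_{-2},\,S_{-1},\,\varnothing).$$
The sets $x+f(x)$ are $\{1\},\{2,3,4\},\{0\},\{2,4\},\varnothing$. No two boxes point to each other, so $f$ and all its translates lie in $T$.

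Translate $f$ by $x$ and multiply (6) around the cycle $x\to x+1\to x+3\to x+2\to x$. This gives
$$\nu(x,1)\,\nu(x+1,2)\,\nu(x+3,-1)\,\nu(x+2,-2)<1.$$
The product of these five inequalities contains each of the twenty numbers $\nu$ exactly once, contradicting (5).

So $\Delta$ is not polyhedral. By Lemma 1, it is not isomorphic to a regular triangulation. ∎

## 6. Proof of Theorem C

Let $Q=q_1\cdots q_N$ and $E=\{1,\dots,N\}$. By definition, $\operatorname{SC}(Q,\pi)=\Delta(\mathcal B,E)$, where $\mathcal B$ consists of the position sets of subwords of $Q$ that are reduced words for $\pi$.

**(a)** Fix a reduced word $s_1\cdots s_n$ for $\pi$. Call two generators *linked* if they are equal or do not commute. Put $V_m=\{e:q_e=s_m\}$. Define $\prec_m$ by listing first, in any order, the positions whose letters are not linked to $s_m$, and then the remaining positions in their natural order.

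A sequence $f$ is then admissible exactly when $q_{f_i}=s_i$ for all $i$ and
$$f_i<f_m\quad\text{whenever }i<m\text{ and }s_i,s_m\text{ are linked}.\tag{7}$$
The words obtained from $s_1\cdots s_n$ by commutations are exactly its rearrangements that preserve the relative order of all linked pairs of letters [St]. Since $\pi$ is fully commutative, these are all its reduced words. So the entry sets of admissible sequences of length $n$ form $\mathcal B$.

It remains to check the hypotheses of Theorem 2. Let $(f_1,\dots,f_m)$ be admissible, and suppose $s_i=s_m$ with $i<m$. Since $s_1\cdots s_n$ is reduced, there is an index $j$ with $i<j<m$ such that $s_j$ does not commute with $s_m$. By (7),
$$f_i<f_j<f_m.$$

- The element $f_m$ could only replace an entry $f_i$ with $s_i=s_m$. That replacement would require $f_m<f_j$, which is false. This proves (H1).
- An earlier entry $f_i$ lies in $V_m$ only if $s_i=s_m$. In that case $f_i\prec_m f_j$, so $f_i$ is not the largest earlier entry. This proves (H2).

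Theorem 2 now gives (a).

**(b)** Let $w$ cover the fully commutative element $\pi$. For $F\subseteq E$, let $\delta(F)$ be the Demazure product of the subword in positions $F$. We use two results of Knutson and Miller [KM, Lemma 3.4 and Theorem 3.7]:

- This subword contains a reduced word for $u$ if and only if $\delta(F)\ge u$.
- A face $E\setminus F$ of $\operatorname{SC}(Q,\pi)$ lies in the boundary if and only if $\delta(F)\ne\pi$.

We always have $\delta(F)\le w$. Since $w$ covers $\pi$, the condition $\delta(F)>\pi$ is equivalent to $\delta(F)=w$. Hence
$$\partial\operatorname{SC}(Q,\pi)=\operatorname{SC}(Q,w).$$
This sphere is polytopal by (a) and Lemma 1. ∎

**Remark.** Knutson, Miller and Yong [KMY2] study a second complex whose facets are flagged Young tableaux: the diagonal initial complex of a vexillary matrix Schubert variety. Up to cone points, they identify it with a subword complex of a Grassmannian permutation. Grassmannian permutations are fully commutative, so Theorem C realizes these complexes too. They include the complexes of nonintersecting lattice paths attached to classical determinantal ideals.
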